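\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\et}{\tilde\eta}
\newcommand{\F}{\mathcal{F}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}

\title[The form factor amplituhedron]{The $m=2$ amplituhedron, null polygons, and the form factor amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

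\begin{abstract}
The $m=4$ amplituhedron computes the scattering amplitudes of $\mathcal N=4$ super Yang--Mills theory. In this paper we construct a geometry which computes its tree-level \emph{form factors}, for the half-BPS operators $\tr\phi^p$ with $p$ even, for any number of particles and in every helicity sector. The \emph{form factor amplituhedron} is a full-dimensional region in a product $\mathcal A_{n,\ell,2}\times\mathcal A_{n,k,2}$ of two $m=2$ amplituhedra, where $n=p+k+\ell$. It consists of the periodic null polygons which bound a certain kind of flat surface. We prove that it is a union of $\binom{n-2}{k}\binom{n-2}{\ell}$ tiles, that the tiles are disjoint for an open set of external data, and that their $\dlog$ forms add up to the form factor. Along the way we determine the term at infinity in the BCFW recursion for these form factors. For the stress tensor multiplet, $p=2$, we show that the geometry is an image of the nonnegative two-step flag variety, and that it is cut out by the planar Mandelstam variables.
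\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 2013, Arkani-Hamed and Trnka \cite{AT} proposed that the scattering amplitudes of planar $\mathcal N=4$ super Yang--Mills theory (SYM) are canonical forms of the \emph{amplituhedra} $\mathcal A_{n,k,m}$ with $m=4$. They predicted that the terms of the BCFW recursion \cite{BCFW} come from a tiling. This was proved by Even-Zohar--Lakrec--Tessler \cite{ELT}. Galashin \cite{G1,G2} then proved it for Mandelstam-positive \emph{momentum amplituhedra} \cite{DFLP}, and at loop level. Meanwhile the $m=2$ amplituhedron, first studied as a simpler model, acquired a theory of its own. Bao--He \cite{BH} constructed tilings of $\mathcal A_{n,k,2}$ with $\binom{n-2}{k}$ tiles. {\L}ukowski--Parisi--Williams \cite{LPW} discovered that such tilings are T-dual to tilings of the hypersimplex (see also \cite{PSW}), and looked for a momentum space geometry containing both $m=2$ and $m=4$.

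Besides amplitudes, the theory has \emph{form factors}, in which $n$ particles are produced by a local operator of momentum $q$. The basic operators are the half-BPS operators $\tr\phi^p$. The multiplet with $p=2$ contains the stress tensor and the Lagrangian, and its tree-level form factors include the amplitudes for a Higgs boson and $n$ gluons in the heavy top limit.

Is there an amplituhedron for form factors? For $p=2$ there is a BCFW recursion \cite{BGMTY}, whose terms Bork \cite{Bork} related to polytopes. Frassek--Meidinger--Nandan--Wilhelm \cite{FMNW} found on-shell diagrams and Grassmannian integrals for these terms, and asked for a ``formfactorhedron''. For $p>2$ the recursion has a term at infinity. Penante--Spence--Travaglini--Wen \cite{PSTW} identified it in the MHV sector and asked for its general form. Basso--Tumanov \cite{BT} later recognized the MHV form factors as the forms of the $m=2$ amplituhedra. To our knowledge, no geometry was known for general helicity, even when $p=2$.

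In this paper we give such a geometry for all even $p$ and all helicities. The helicity sectors are labelled by pairs $(k,\ell)$ with $k+\ell=n-p$. A point of $\mathcal A_{n,\ell,2}\times\mathcal A_{n,k,2}$ provides spinors $\la_i$ and $\lt_i$, and hence a periodic polygon with null edges $\la_i\otimes\lt_i$. The \emph{form factor amplituhedron} $\F_{n,k,\ell}$ is the region where this polygon has a \emph{filling}, that is, bounds a flat surface in which no two boundary points that see each other are timelike separated. Our main result, Theorem~\ref{thm:main}, gives a tiling of this region and shows that its canonical form is the form factor.

Both kinds of amplituhedra appear in this geometry. For $k=0$ it is exactly the $m=2$ amplituhedron. In general, a tile is obtained by gluing BCFW cells of $m=4$ momentum amplituhedra to a tile of an $m=2$ amplituhedron, which describes the surface near infinity. The number of tiles is $\binom{n-2}{k}\binom{n-2}{\ell}$, the same as for the whole product. When $p=2$ and the external data form a positive flag, we show in Theorem~\ref{thm:flag} that $\F_{n,k,\ell}$ is the image of the nonnegative flags of dimensions $(k,k+2)$, and we describe it by inequalities.

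We owe to Galashin \cite{G1} the idea of reading a BCFW step as moving a corner of a polygon until a chord becomes null. His polygons are closed, and all their Mandelstam variables are positive. Ours can wind many times around the end of the surface, and their Mandelstam variables need not have a fixed sign. We therefore work with immersed surfaces, and prove that the number of tiles containing a polygon \emph{equals} its number of fillings (Theorem~\ref{thm:count}). This number does not depend on how the particles are labelled. The cyclic symmetry and the factorization of the canonical form follow from that.

Let us now say what we take from physics, and what we do not prove. We use the standard characterization of tree-level form factors by their poles (Definition~\ref{def:ff}), and the standard calculus of on-shell functions \cite{ABCGPT,HZ}. We assume nothing about behaviour at infinity. Our canonical forms are defined cohomologically, and we do not verify the recursive axioms of \cite{ABL} on every boundary stratum. The tiles cover $\F_{n,k,\ell}$ for all positive data. We prove that they are disjoint near the cyclically symmetric data, for all data when $k=0$, and for all positive flags when $p=2$. We do not construct a geometry for odd $p$, but see Remark~\ref{rem:odd}.

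\section{The $m=2$ amplituhedron, null polygons, and form factors}

In this section we introduce our objects and state the main theorem. We fix an even integer $p\ge2$ and integers $k,\ell\ge0$, and we set $n=p+k+\ell$ and $K=k+p$.

\subsection{Positive sequences and the $m=2$ amplituhedron}
Let $Gr^{\ge0}_{d,n}$ and $Gr^{>0}_{d,n}$ be the sets of $d$-planes in $\R^n$ with nonnegative, respectively positive, Pl\"ucker coordinates. We extend the vectors of a $d$-plane, and of its orthogonal complement, by $v_{i+n}=(-1)^{d-1}v_i$. Nonnegativity can then be read from any $n$ consecutive coordinates.

\begin{definition}
A \emph{positive sequence} of length $n$ and \emph{winding} $a$ is a sequence of nonzero vectors $\la_i\in\R^2$, $i\in\mathbb Z$, with $\la_{i+n}=(-1)^a\la_i$, such that the counterclockwise angles from $\la_i$ to $\la_{i+1}$ lie in $(0,\pi)$ and add up to $a\pi$ over a period.
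\end{definition}

We identify a sequence with the row span of one period. As usual, $\br{ij}=\br{\la_i\la_j}$ and $[ij]=[\lt_i\lt_j]$ denote determinants.

\begin{definition}
\emph{Data} are a pair $W\in Gr^{>0}_{K-2,n}$, $Z\in Gr^{>0}_{k+2,n}$. We set $Y=Gr_2(W^\perp)\times Gr_2(Z)$ and define
\[
\Phi:Gr^{\ge0}_{K,n}\times Gr^{\ge0}_{k,n}\to Y,\qquad \Phi(A,C)=(\la,\lt)=(A\cap W^\perp,\;Z\cap C^\perp).
\]
\end{definition}

By the Cauchy--Binet formula, $\Phi$ is well defined and continuous. We have $\dim Y=2(k+\ell)$. The image of $\Phi$ is $\mathcal A_{n,\ell,2}\times\mathcal A_{n,k,2}$ in the presentation of Karp--Williams \cite{KW}; for the first factor one changes the sign of every other coordinate.

Let $\sigma$ be the shift $(\sigma v)_{i+1}=v_i$ on sequences with $v_{i+n}=(-1)^{k-1}v_i$. For $d\equiv k \pmod 2$, the $d$ eigenvalues of $\sigma$ with largest real part determine an invariant plane $V_d\in Gr^{>0}_{d,n}$, see \cite{GKL}. We call $(V_{K-2},V_{k+2})$ the \emph{cyclically symmetric data}.

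\subsection{Null polygons and their fillings}
For $X\in\R^2\otimes\R^2$ we write $X^2=\det X$. Thus $(\sum\la_i\otimes\lt_i)^2=\sum_{i<j}\br{ij}[ij]$.

\begin{definition}
A \emph{periodic polygon} $P$ of type $(n,k,\ell)$ is a pair $(\la,\lt)$ of positive sequences of length $n$ and windings $K-1$ and $k+1$. Its \emph{edge} $i$ joins vertices $x_{i-1}$ and $x_i$, where $x_i-x_{i-1}=\la_i\otimes\lt_i$. Since $p$ is even, $x_{i+n}=x_i+q$ for some $q$.

A \emph{closed polygon} of type $(n,k)$, with $n\ge4$, is defined in the same way with $K=k$ and $q=0$. We also allow two kinds of closed triangles. In a \emph{white triangle} ($k=1$), $\lt$ is positive of winding $2$ and the $\la_i$ are positive multiples of one vector. In a \emph{black triangle} ($k=2$), $\la$ is positive of winding $1$ and the $(-1)^i\lt_i$ are positive multiples of one vector.
\end{definition}

A polygon is \emph{generic} if its coordinates satisfy no algebraic relation over $\mathbb Q$ other than those forced by its type. For $0\neq\rho\in\R^2$ we define the projection $\xi_\rho:\R^2\otimes\R^2\to\R^2$ by $\xi_\rho(\la\otimes\lt)=\br{\rho\la}\lt$. Edge $i$ is \emph{collapsed} if $\la_i$ is parallel to $\rho$.

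\begin{definition}\label{def:filling}
A \emph{surface} for $\xi_\rho(P)$ is a closed disc (for $P$ closed) or a closed half-plane (for $P$ periodic), denoted $D$, with an orientation-preserving local embedding in $\R^2$. We require that its boundary maps to $\xi_\rho(P)$ with $D$ on the left, that the induced path metric is complete, and in the periodic case that the period lifts to an isometry of $D$.

Two points of $P$ \emph{see each other} if the corresponding points of $\partial D$ are joined by a straight segment in $D$. The surface is a \emph{filling} if $(u-w)^2\ge0$ whenever $u$ and $w$ see each other.
\end{definition}

For generic $P$, the number $N(P)$ of fillings up to isomorphism is independent of $\rho$, see Proposition~\ref{prop:rho}. For triangles we set $N(P)=1$.

\begin{remark}
The projections $\xi_\rho$ are those which turn origami crease patterns into T-graphs \cite{KS}. The other two coordinates of $P$ define an infinitesimal motion of $\xi_\rho(P)$ with rigid edges. For a filling, this motion is \emph{expansive} in the sense of \cite{RSS} along all segments in $D$.
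\end{remark}

A point of $Y$ \emph{is a polygon} if its two planes have bases forming a periodic polygon of type $(n,k,\ell)$. These bases are unique up to $GL_2^+\times GL_2^+$. At such a point the tangent space of $Y$ is a sum of copies of the oriented plane $\R^2$, and we orient it accordingly.

\begin{definition}
The \emph{form factor amplituhedron} $\F_{n,k,\ell}(W,Z)\subset Y$ is the closure of the set of polygons $P\in Y$ such that every generic polygon near $P$ has a filling.
\end{definition}

\subsection{Form factors and canonical forms}
In non-chiral superspace each particle carries two odd variables $\eta_i$ and two odd variables $\et_i$, and $\phi$ is the scalar at $\eta=\et=0$. Following He--Zhang \cite{HZ}, we identify $\eta_i=d\la_i$ and $\et_i=d\lt_i$, so that superfunctions are differential forms. We write $\mathsf A$ for the tree superamplitudes. For a cyclic interval $I$ we put $X_I=\sum_{i\in I}\la_i\otimes\lt_i$.

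\begin{definition}\label{def:ff}
The colour-ordered tree-level \emph{form factor} of $\tr\phi^p$ has components $\mathsf F_{n,k,\ell}$ of degree $2\ell$ in $\eta$ and $2k$ in $\et$. They are rational in $(\la,\lt)$ and have the following properties.
\begin{itemize}
\item[(F1)] We have $\mathsf F_{p,0,0}=1$. The coefficients of $\mathsf F_{n,k,\ell}$ are homogeneous of degree $-2\ell$ in $\la$ and $-2k$ in $\lt$.
\item[(F2)] The only poles are simple poles along $X_I^2=0$, for $2\le|I|\le n-1$. The polar part there is
\[
\frac1{X_I^2}\sum\int d^2\eta_*\,d^2\et_*\;\mathsf A(I,*)\,\mathsf F(-*,I^c),
\]
where $\la_*\otimes\lt_*=-X_I$, the particle $-*$ has variables $(\la_*,\eta_*,-\lt_*,-\et_*)$, and the sum is over helicity sectors.
\end{itemize}
\end{definition}

These properties determine $\mathsf F$ by induction on $n$, because the difference of two solutions is a polynomial of negative degree. Changing the normalization of the three-point amplitudes or of the state sum multiplies each $\mathsf F_{n,k,\ell}$ by a nonzero constant. We fix a normalization in Section~\ref{sec:form}.

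The next definition is in the spirit of Brown--Dupont \cite{BD}.

\begin{definition}\label{def:can}
Let $O$ be an oriented full-dimensional semialgebraic subset of $Y$. For small enough Zariski open sets $U\subset Y$, the set $O\cap U$ is a closed submanifold of $U(\mathbb C)$. A \emph{canonical form} of $O$ is a logarithmic top form on some such $U$ which is Poincar\'e dual to $O\cap U$. We normalize the duality so that the positive orthant of a torus has canonical form $\bigwedge\dlog a_i$.
\end{definition}

An exact logarithmic form is zero \cite[\S3.2]{Del}, so a canonical form is unique if it exists. We can now state our main result.

\begin{theorem}\label{thm:main}
There is an explicit collection of $\binom{n-2}{k}\binom{n-2}{\ell}$ cells $S_\gamma\subset Gr^{\ge0}_{K,n}\times Gr^{\ge0}_{k,n}$, each with positive coordinates $a_1,\dots,a_{2k+2\ell}$, with the following properties.
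\begin{enumerate}
\item For all data, $\Phi$ maps each $S_\gamma$ diffeomorphically onto an open subset of $Y$, called a \emph{tile}. The inverse is given by rational functions $a_i(\la,\lt)$ which do not depend on the data. The union of the closures of the tiles is $\F_{n,k,\ell}(W,Z)$.
\item The tiles are pairwise disjoint for all data in a neighbourhood of the cyclically symmetric data.
\item Let $\Omega_\gamma=\pm\bigwedge\dlog a_i(\la,\lt)$, with the sign which makes it positive on its tile. Then $\sum_\gamma\Omega_\gamma=\mathsf F_{n,k,\ell}$. Whenever the tiles are disjoint, the restriction of $\mathsf F_{n,k,\ell}$ to $Y$ is the canonical form of $\F_{n,k,\ell}(W,Z)$.
\end{enumerate}
\end{theorem}

\section{BCFW cells for form factors}\label{sec:cells}

In this section we define the recursion which produces the cells $S_\gamma$, count them, and show that $\Phi$ is injective on each of them.

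\subsection{The recursion}
To describe the term at infinity we need a third kind of polygon.

\begin{definition}
An \emph{open polygon} is a pair of positive sequences with periods $(\la_0,\dots,\la_r)$ and $(\lt_{-s},\dots,\lt_r)$, where $r\ge1$ and $s\ge0$. It has edges $1,\dots,r$ and vertices $x_0,\dots,x_r$.
\end{definition}

For every polygon we denote the two windings by $K-1$ and $k+1$. Its \emph{type} consists of its kind, lengths and windings. Apart from triangles, we only allow types in which each winding is positive and smaller than the corresponding length.

The \emph{shear} $P(t)$ of $P$ is obtained by replacing $\la_1$ with $\la_1-t\la_0$ and, unless $P$ is open, $\lt_0$ with $\lt_0+t\lt_1$. It moves $x_0$ to $x_0(t)=x_0+t\la_0\otimes\lt_1$ and fixes the other vertices of a period.

\begin{definition}\label{def:moves}
The recursion has three moves.

\emph{Split at $j$.} Here $2\le j\le n-2$ if $P$ is closed, $2\le|j|\le n-1$ if $P$ is periodic, and $2\le j\le r$ if $P$ is open. Let $I=[1,j]$ if $j>0$ and $I=[j+1,0]$ if $j<0$. Let $t_j$ be the root of the affine function $X_I(t)^2=(x_j-x_0(t))^2$, and write $-X_I(t_j)=\la_*\otimes\lt_*$. Let $L$ consist of the spinors of $P(t_j)$ indexed by $I$, followed by $(\la_*,\lt_*)$. To get $R$, take the periods of $P(t_j)$ which begin with $I$, and replace $I$ by $(\la_*,-\lt_*)$. This new edge gets the index $1$ if $j>0$ and the index $0$ if $j<0$.

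The move includes a choice of a closed type for $L$, and of a type of the same kind as $P$ for $R$, with $k=k_L+k_R-1$ and $K=k_L+K_R-1$. A triangle is to be white if it contains edge $1$ of $P(t_j)$, and black if it contains edge $0$. We say that $P$ \emph{admits} the move if $t_j>0$ and, for a suitable sign of $(\la_*,\lt_*)$, both $L$ and $R$ are polygons of the chosen types.

\emph{Escape.} Here $P$ is periodic with $n\ge3$, or open with $r\ge2$. Replace $\la$ by the sequence with period $(-\la_0,\la_2,\la_3,\dots)$. If $P$ is periodic, replace $\lt$ by the sequence with period $(\lt_1,\dots,\lt_{n-1})$. Renumber so that edge $2$ becomes edge $1$. We say that $P$ admits the move if the result is an open polygon with parameters $K-1$ and $k$.

\emph{Stop.} Triangles, and periodic polygons with $n=2$, always admit this move. For an open polygon with $r=1$, write the period of $\lt$ as $(\mu_1,\dots,\mu_{s+2})$. The move then includes a choice of a $k$-subset $J\subset[2,s+1]$, and $P$ admits it if $[\mu_1\mu_i][\mu_1\mu_{i+1}]<0$ for all $i\in J$.

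A \emph{history} $\gamma$ for a given type is a move together with a history for each type it produces. We let $U_\gamma$ be the set of polygons admitting all the moves of $\gamma$.
\end{definition}

For closed polygons this is the usual BCFW recursion, and for $p=2$ it is the recursion of \cite{BGMTY}. An escape is the limit $t\to\infty$ of a shear. The subsets $J$ index the sign flip tiles of an $m=2$ amplituhedron \cite{ATT}.

\begin{proposition}\label{prop:number}
There are $\binom{n-2}{k}\binom{n-2}{\ell}$ histories of periodic type $(n,k,\ell)$.
\end{proposition}

\begin{proof}
Give a closed history of type $(n,k)$ the weight $z^{k-1}w^{n-k-1}$, and let $G$ be the total weight of those with $n\ge4$. The choices for $L$ have weight $f=w+G$ when $j>0$, and $g=z+G$ when $j<0$. The recursion gives $G=fg$, so $z=g(1-f)$ and $w=f(1-g)$.

Now give a periodic history the weight $z^kw^\ell$. Its initial splits contribute $1/(1-f-g)$. Each escape lowers $K-k$ by one. Hence a history which ends at an open polygon with $|J|=h$ has $s+1=h+p-2$ escapes, each followed by any number of splits. This is impossible for $p=2$. For $p>2$ it contributes
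\[
\sum_{h\ge0}\binom{h+p-3}{h}\frac{z^h}{(1-f)^{h+p-2}}=\big((1-f)(1-g)\big)^{2-p}.
\]
So for every $p$ the generating function is $((1-f)(1-g))^{2-p}/(1-f-g)$. The Jacobian of $(g,f)\mapsto(z,w)$ is $1-f-g$. Changing variables in Cauchy's formula, the coefficient of $z^kw^\ell$ becomes the coefficient of $g^kf^\ell$ in $(1-f)^{1-k-p}(1-g)^{1-\ell-p}$. This is $\binom{n-2}{k}\binom{n-2}{\ell}$.
\end{proof}

\subsection{The cells}
A polygon is \emph{incident} to a pair of planes $(A,C)$, of dimensions $K$ and $k$, if $\la\subset A$ and $\lt\perp C$. The \emph{gluing} of a plane $A_L$ with last coordinate $*$ and a plane $A_R$ with first coordinate $*$ is
\[
\{(u,w): (u,y)\in A_L\text{ and }(y,w)\in A_R\text{ for some }y\}.
\]

\begin{definition}
We define a family $S_\gamma$ of pairs $(A,C)$, parametrized by the positive part $T_\gamma^{>0}$ of a split torus $T_\gamma$, according to the first move of $\gamma$.

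\emph{Stop.} For a triangle, $A=C$ ranges over $Gr^{>0}_{k,3}$. For a periodic polygon, $(A,C)=(\R^2,0)$. For an open polygon with $J=\{i_1<\dots<i_k\}$, we take $A=\R^2$, and $C$ has rows $e_{i_h}+a_he_{i_h+1}+(-1)^{h-1}b_he_1$ with $a_h,b_h>0$.

\emph{Escape.} From $(A',C')$ we form $A=\{v:(-v_0,v_2,v_3,\dots)\in A'\}$. We take $C=C'$, with a zero coordinate inserted in position $0$ in the periodic case.

\emph{Split.} We glue $A_L$ to $A_R$ and $C_L$ to $C_R$. We then apply the \emph{bridge} $v_1\mapsto v_1+tv_0$, with $t>0$, to the first plane, and also to the second unless the type is open. The torus $T_\gamma$ has the coordinate $t$ and the factor $(T_L\times T_R)/GL_1$, where $GL_1$ rescales the coordinate $*$.
\end{definition}

The quotient is a torus because, by induction, rescaling a coordinate multiplies the parameters by monomials. By induction again, $\dim T_\gamma=2n-4$ and $A=C$ for closed types, while $\dim T_\gamma=2(k+\ell)$ for periodic types. All the planes are nonnegative. For a stop this follows by expanding minors along the first column, and otherwise from Lemma~\ref{lem:ops}.

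The two sets of spinors play symmetric roles. Indeed, let $B$ be obtained from $C^\perp$ by changing the sign of every other coordinate. Then $B$ is nonnegative, and $\lt\perp C$ says that $B$ contains the sequence $(-1)^i\lt_i$. After a reflection, this sequence is positive of winding $\dim B-1$. Like $A$, the plane $B$ is built by the three operations of Lemma~\ref{lem:ops}.

We call a plane \emph{nondegenerate} if any two consecutive coordinates are linearly independent on it.

\begin{lemma}\label{lem:nondeg}
On every cell, $A$ and $B$ are nondegenerate, except for the line $A$ of a white triangle and the line $B$ of a black triangle.
\end{lemma}

\begin{proof}
For an open stop, the coordinates $v_1,v_2$ are free on $C^\perp$. Each later coordinate is either free, or a combination of $v_1$ and its predecessor with nonzero coefficients. This gives the claim. Adding a free coordinate preserves nondegeneracy. So does a bridge, since it does not decrease Pl\"ucker coordinates.

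In a gluing at least one factor is nondegenerate, and neither has a vanishing coordinate. Hence the two coordinates at each junction are independent. The only dependent pair that can occur is $(v_1,v_2)$ in $A$, coming from a white triangle, or $(v_{-1},v_0)$ in $B$, coming from a black triangle. The bridge makes this pair independent.
\end{proof}

\begin{proposition}\label{prop:inverse}
The set $U_\gamma$ is open. There is a rational map $\alpha_\gamma$ to $T_\gamma$, invariant under $GL_2\times GL_2$, which is regular and positive on $U_\gamma$. A polygon $P$ is incident to the pair with parameter $a\in T^{>0}_\gamma$ if and only if $P\in U_\gamma$ and $\alpha_\gamma(P)=a$.
\end{proposition}

\begin{proof}
We use induction on $\gamma$. The statement is clear for triangles and for $n=2$. For an open stop, incidence gives $[\mu_1\mu_i]=-a_h[\mu_1\mu_{i+1}]\ne0$ for $i=i_h$, so $P$ admits the move. Conversely, the sequence $[\mu_1\mu_i]$ changes sign exactly $k$ times, because $\mu$ has winding $k+1$. If it does so at $J$, then the linear relations among $\mu_1,\mu_{i_h},\mu_{i_h+1}$ have the required signs, and they determine $a_h$ and $b_h$.

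For an escape we use the map $\alpha$ of the resulting polygon. For a split we set $\alpha_\gamma(P)=(t_j,\alpha(L),\alpha(R))$. The slope of $X_I(t)^2$ is $\pm\br{0\,*}[1\,*]$, a product of nonzero consecutive brackets of $L$ and $R$. Hence $t_j$ is regular on $U_\gamma$, and $U_\gamma$ is open. By construction, each $P\in U_\gamma$ is incident to the pair with parameter $\alpha_\gamma(P)$.

Suppose now that $P$ is incident to a pair coming from a split, with bridge parameter $t$. Then $P(t)$ is incident to the glued pair. This determines $\la_*$ and $\lt_*$, and pairs of sequences $L$ and $R$ incident to the two factors. The sequence $\la$ is extremal in the sense of Definition~\ref{def:extremal}. By Lemmas~\ref{lem:ops}, \ref{lem:nondeg} and \ref{lem:extremal}, each of $\la_L$ and $\la_R$ is positive with the required winding up to a reflection, unless it lies in the line of a white triangle. Moreover, up to its twisting sign, $\la_*$ lies in the cone spanned by $\la_0$ and $\la_1-t\la_0$. Since $\br{01}>0$, no reflection is needed.

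The same argument applies to $\lt$, using $B$. Since $A_L=C_L$, the edges of $L$ add up to zero. So $P$ admits the split and $t=t_j$, and we conclude by induction. An escape is treated in the same way, using part (3) of Lemma~\ref{lem:ops}.
\end{proof}

\begin{proposition}\label{prop:tile}
For all data, $\Phi$ maps $S_\gamma\cong T^{>0}_\gamma$ diffeomorphically onto $Y\cap U_\gamma$. Its inverse $\alpha_\gamma$ is a birational map from $Y$ to $T_\gamma$.
\end{proposition}

\begin{proof}
Let $(\la,\lt)=\Phi(A,C)$. As $\la\perp W$, Theorem~\ref{thm:GK} shows that $\la\subset A$ is extremal. By Lemma~\ref{lem:extremal} it is positive in a suitable basis, and the same holds for $\lt$. So $\Phi(A,C)$ is a polygon incident to $(A,C)$. Conversely, a point of $Y$ incident to $(A,C)$ equals $\Phi(A,C)$. Now apply Proposition~\ref{prop:inverse}, and note that $\dim Y=\dim T_\gamma$.
\end{proof}

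The space of data is connected, so the sign of $\Omega_\gamma$ in Theorem~\ref{thm:main} does not depend on the data.

\section{Fillings and tilings}\label{sec:fill}

The goal of this section is to prove the following theorem, and to deduce parts (1) and (2) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:count}
If $P$ is a generic closed or periodic polygon, then $N(P)$ is the number of histories $\gamma$ with $P\in U_\gamma$.
\end{theorem}

\subsection{Corners and chords}
Write $\xi=\xi_\rho$, and choose $\rho'$ with $\br{\rho\rho'}=1$. We have
\begin{equation}\label{eq:det}
X^2=[\xi(X)\,\xi_{\rho'}(X)],\qquad (X-\rho\otimes\kappa)^2=X^2-[\kappa\,\xi(X)].
\end{equation}
By the first formula, the quantity $(u-w)^2/|\xi(u-w)|$ is \emph{additive} when a segment is subdivided at points of $P$. Also, $(u-w)^2$ is affine as one of the points moves along an edge.

A \emph{chord} is a segment in $D$ which meets $\partial D$ exactly at its ends. It spans at most one period of $\partial D$, since otherwise it would cross its own translate, to which it is parallel.

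Consider consecutive edges with spinors $(\la,\lt)$ and $(\la',\lt')$. Let $\theta$ be the angle from $\la$ to $\la'$, and $\psi\in[0,2\pi)$ the angle from $\lt'$ to $-\lt$. We choose the common sign of $(\la',\lt')$ so that $\theta\in[0,\pi)$. We call the corner \emph{good} if $\psi<\pi$; all corners of polygons are good. If neither edge is collapsed, the angle on the left of the projected corner is, modulo $2\pi$,
\begin{equation}\label{eq:angle}
\psi+\pi\ \text{ if the $\theta$-sector meets the line }\R\rho,\qquad \psi\ \text{ otherwise.}
\end{equation}

If $\rho=\la_0$, then $x_{-1}$ and $x_0$ have the same image, and the angle there is $\psi_{-1}+\psi_0$, where $\psi_i$ belongs to $x_i$. Edge $1$ leaves this point in the direction $\lt_1$. If $w$ is seen at an angle $\beta$ from edge $1$, then \eqref{eq:det} gives
\begin{equation}\label{eq:binding}
(w-x_0)^2\le(w-x_{-1})^2\iff\beta\le\psi_0.
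\end{equation}

\begin{lemma}\label{lem:chords}
For a surface $D$, the following are equivalent.
\begin{itemize}
\item[(a)] $D$ is a filling.
\item[(b)] $(u-w)^2\ge0$ for chords joining interior points of noncollapsed edges.
\item[(c)] $(u-w)^2\ge0$ for vertices whose images are joined by a chord or an edge.
\end{itemize}
The equivalence of (a) and (c) does not use the positivity of $\la$ and $\lt$.
\end{lemma}

\begin{proof}
Clearly (a) implies (b) and (c). Suppose (c) holds and (a) fails. By additivity and affinity, some chord has $(u-w)^2<0$. Slide one end along its edge, in a direction in which $(u-w)^2$ does not increase, until the segment meets a vertex. After subdividing, we have a negative chord starting at a vertex. Its other end is interior to an edge $E$, and we slide it in the same way. By (c), we obtain a negative chord to $E$ from a vertex which is closer to the line of $E$. Only finitely many vertices are joined to $E$ by chords, so repeating this gives a contradiction.

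Suppose (b) holds. A chord ending at a vertex makes an angle less than $\pi$ with at least one of the two adjacent edges, and its end can slide along that edge. At a collapsed edge, \eqref{eq:binding} shows that the endpoint with the smaller value of $(u-w)^2$ lies on such an edge. So (c) holds for chords by continuity. It holds for edges because $\br{i,i+1}[i,i+1]>0$.
\end{proof}

\begin{proposition}\label{prop:rho}
If $P$ is generic, and either periodic or closed with $n\ge4$, then the number of fillings of $\xi_\rho(P)$ does not depend on $\rho$.
\end{proposition}

\begin{proof}
We show that the number is constant near each $\rho_0$. If an edge collapses at $\rho_0$, we treat it together with its ends as a single vertex. For $\rho$ near $\rho_0$ its two neighbours lie on opposite sides of it, so the curve stays locally embedded there.

By genericity $(x_i-x_j)^2\ne0$ for nonadjacent vertices, so distinct vertices have distinct images. Also, the image of a collapsed edge $i$ lies on no nonadjacent edge $j$. That would require $[\lt_j\,\xi_{\la_i}(x_j-x_i)]=0$, which holds identically only when $n=2$, and then the curve is an embedded line.

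Around each vertex of $\xi_{\rho_0}(P)$, choose a small disc which contains no other vertex and meets only edges passing through its centre. Let $\rho$ be near $\rho_0$ and let $D$ be a filling for $\rho$. We claim that no vertex $u$ sees a nonincident edge $E$ within its disc. If it did, it would see the whole part of $E$ in the disc, since only a vertex can stop a sliding chord. The function $(u-w)^2$ is affine on $E$, and is not identically zero by genericity. It vanishes at the interior point $w$ with $\xi_{\rho_0}(w)=\xi_{\rho_0}(u)$. So it is negative at some point seen by $u$, a contradiction.

The least distance in $D$ between nonadjacent edges is attained at a vertex. Therefore $\partial D$ has an embedded collar whose width is independent of $D$ and of $\rho$ near $\rho_0$. We can now attach a thin outer collar and cut along any nearby curve. This operation is reversible, and it extends each filling to a unique continuous family of surfaces $D_\rho$ over a fixed connected neighbourhood of $\rho_0$.

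In such a family condition (b) is closed, because its chords persist under perturbation. Being a filling is also open. Indeed, (c) concerns finitely many pairs of vertices up to translation, the numbers $(x_i-x_j)^2$ do not depend on $\rho$, and a limit of chords is a segment. Hence all the $D_\rho$ are fillings.
\end{proof}

\subsection{Cutting along a null chord}
From now on we take $\rho=\la_0$. Then the shear does not change the curve $\xi(P)$. By \eqref{eq:det}, it decreases $(u-w)^2$ linearly for every chord ending in the interior of edge $1$, and it leaves the other inequalities in (b) unchanged. In particular,
\begin{equation}\label{eq:mono}
N(P(t))\le N(P)\quad\text{if $t>0$ and $P$, $P(t)$ are generic polygons.}
\end{equation}

We call an edge \emph{free} if no chord ends in its interior. An open polygon arising in the recursion inherits a periodic planar curve. One period consists of $s+1$ \emph{escaped} edges, which are positive multiples of $(-1)^{i+1}\lt_i$ for $-s\le i\le0$, followed by the images of the edges $1,\dots,r$. Every corner of an escaped edge has angle $\psi+\pi$.

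A \emph{filling} of the open polygon is a surface for this curve in which the escaped edges are free, and the points of the edges $1,\dots,r$ satisfy the condition of Definition~\ref{def:filling}. A chord cannot cut off a free edge, since it subtends an angle less than $\pi$ at any point of that edge. So all chords stay within one copy of the edges $1,\dots,r$, and Lemma~\ref{lem:chords} still applies.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We use induction, including open polygons. The maps $P\mapsto L$ and $P\mapsto R$ are dominant, because any $L$ and $R$ can be matched along $*$ using $GL_2\times GL_2$. So the polygons produced from $P$ are generic, for a generic scaling of $*$. The numbers $t_j$ are nonzero and distinct, since as rational functions they have different divisors of zeros.

\emph{Terminal cases.} Triangles are clear. If $n=2$, or if $P$ is open with $r=1$, then $P$ admits exactly one stop and all angles of the curve are at least $\pi$. By Gauss--Bonnet, a surface has no chords, so it is a filling. Half-strips on the edges and sectors at the vertices form one surface. It maps to any other by a local isometry which is bijective on the boundary. By completeness this map is a covering, hence an isomorphism. So $N(P)=1$.

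\emph{The critical time.} In the remaining cases, let $D$ be a filling of $P$. Let $t_*\in(0,\infty]$ be the supremum of the $t$ for which $D$ satisfies (a) for $P(t)$. The only consecutive brackets which vary are $\br{12}$ and, if $P$ is not open, $[-1,0]$. The first decreases only if the angle at $x_1$ is convex, and then short chords near $x_1$ keep it nonnegative. The second stays nonnegative because $x_0$ sees $x_{-2}$. Hence $P(t)$ is a polygon for $0\le t<t_*$.

By \eqref{eq:det}, $(w-x_0(t))^2$ decreases exactly when $w$ is seen at an angle $\beta\in(0,\pi)$ and does not itself move. It follows from (c) that $t_*=\infty$ if and only if edge $1$ is free, and that otherwise $t_*=t_j$ for a unique vertex $x_j$ seen at such an angle. This $j$ is in the range of Definition~\ref{def:moves}. Indeed, the only other candidate is $j=-n-1$. But if the image of $x_0$ sees its two translates, it sees the forward one at an angle $\beta$ and the backward one at $\beta+\pi$.

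\emph{Cutting.} Suppose $t_*=t_j$. Cut $D$ along the segment from $x_0$ to $x_j$ and along its translates. If this segment is edge $-1$, then one piece is a black triangle, with no interior. The pieces satisfy (a) for $L$ and $R$. We claim that at each end of the cut, the two new corners $(\theta',\psi')$ and $(\theta'',\psi'')$ are good and add up to the corner $(\theta,\psi)$ of $P(t_j)$.

A new corner is good if it is convex or has a collapsed edge. For in these cases (a) shows that the product of its two brackets is nonnegative. By genericity the product vanishes only in a triangle, whose corners are good by inspection.

Let the first new corner be convex with no collapsed edge. At $x_0$ we take the one next to edge $1$, and at $x_{n-1}$ the one next to edge $n-1$. By \eqref{eq:angle} its sector avoids $\R\rho$, and this sector shares a side with the $\theta$-sector. If the closed $\theta$-sector meets $\R\rho$, we get $\theta'<\theta$. If not, both new corners are convex, so both sectors avoid $\R\rho$ and $\theta'+\theta''<\pi$. In either case $\theta=\theta'+\theta''$, and so $\psi\equiv\psi'+\psi''$ modulo $2\pi$. If the second corner is convex or has a collapsed edge, it is good and we are done. Otherwise its angle $\psi+\pi-\psi'$ exceeds $\pi$, so $\psi'<\psi$ and again it is good.

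At an end of an open polygon we have $\theta'<\theta$ for the same reason. There $\psi'<\psi$ holds because the adjacent escaped edge is free. This proves the claim. Gauss--Bonnet and \eqref{eq:angle} now show that the windings of $L$ are those of a closed type. So $P$ admits a split at $j$, and the pieces are fillings of $L$ and $R$. Escaped edges stay free, since a ray entering the compact piece must meet $\partial D$.

\emph{Gluing.} Conversely, suppose $P$ admits a split at $j$, and take fillings of $L$ and $R$ for the projection $\xi$. Their corners are good, so the angles $\theta$ and $\psi$ add up at both ends of $*$. By \eqref{eq:angle}, the fillings glue to a surface $D$ for $\xi(P)$, in which escaped edges are still free.

By additivity, $D$ satisfies (b) for $P(t_j)$. For a black triangle we use instead that, by \eqref{eq:det}, a point of edge $-1$ imposes a weaker inequality than the point of $*$ with the same image. Hence $D$ satisfies (b) for $P(t)$ whenever $0\le t<t_j$. These are polygons, since their brackets are affine in $t$. So $D$ is a filling of each of them. Since $x_0$ sees $x_j$, we get $t_*=t_j$ and
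\begin{equation}\label{eq:positive}
X_I(0)^2>0.
\end{equation}
Cutting and gluing are inverse operations. By Proposition~\ref{prop:rho}, there are therefore $N(L)N(R)$ fillings with $t_*=t_j$ if $P$ admits a split at $j$, and none otherwise.

\emph{Escaping.} If edge $1$ is free, then $P$ is not closed, and by genericity the angles at both ends of that edge exceed $\pi$. This says that $\br{02}<0$ and, in the periodic case, that $[-1,1]>0$. So $P$ admits the escape. By (b), the fillings of $P$ in which edge $1$ is free are exactly the fillings of the resulting open polygon.

Thus $N(P)$ satisfies the same recursion as the number of admitted histories.
\end{proof}

\begin{example}\label{ex:mhv}
Let $k=0$. Then one period of $\lt$ lies in a half-plane, and all conditions on $\lt$ in Definition~\ref{def:moves} hold automatically. A generic nonterminal polygon admits exactly one move: the split at $j=2$ if $\br{02}>0$, and the escape if $\br{02}<0$. So $N(P)=1$. For all data, $\F_{n,0,\ell}$ is the whole amplituhedron $\mathcal A_{n,\ell,2}$, and we recover a tiling of it by $\binom{n-2}{\ell}$ tiles.
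\end{example}

\subsection{Tilings of the form factor amplituhedron}
We now prove the first two parts of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
In view of Propositions~\ref{prop:number} and \ref{prop:tile}, it remains to identify the union. Since $U_\gamma$ is open, Theorem~\ref{thm:count} shows that each tile lies in $\F_{n,k,\ell}$. Conversely, suppose all generic polygons near $P\in Y$ have fillings. Then $P$ is a limit of polygons in some $U_\gamma$. By compactness, $P$ is incident to a pair $(A,C)\in\overline{S_\gamma}$. So $P=\Phi(A,C)$ is in the closure of a tile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For the cyclically symmetric data, let $P_0=\Phi(V_K,V_k)$. Identifying $\R^2$ with $\mathbb C$, it is given by $\la_j=e^{iju}$ and $\lt_j=e^{ijv}$, where $u=(K-1)\pi/n$ and $v=(k+1)\pi/n$. We first show that $N\le1$ near $P_0$.

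For generic $\rho=e^{-ib}$, edge $j$ projects to $E_j=\sin(ju+b)e^{ijv}$. If $p=2$ then $u=v$, and the constant vector field $-\rho$ points to the left of every edge. If $p>2$, summing geometric series shows that, for a suitable origin, the midpoint $M_j$ of this edge satisfies
\[
\det(E_j,M_j)=\tfrac14\sin^2(ju+b)\Big(\cot\frac{u-v}2-\cot\frac{u+v}2\Big)>0.
\]
So the radial vector field points to the left of every edge. In either case, the rays which leave the boundary of a surface along the field never return to it. They sweep out one surface $D_0$, and the covering argument used above shows that there is no other.

Every surface for $\xi(P_0)$ is thus $D_0$, and the same uniqueness holds for polygons near $P_0$. To see this, choose rays along the nearby curve periodically and continuously, as small perturbations of the old ones. For $p=2$ we keep them parallel. For $p>2$ their directions still turn strictly monotonically, so they sweep out an immersed surface. A ray returning to the boundary would contain a chord, and so would return within one period. The boundary arc it cuts off is still transverse to the original field, and on this arc the chosen rays are close to that field. Hence the tangent to the arc is always to the right of the chosen ray, within an angle $\pi$, while the ray direction is constant or turns clockwise. The total turning of the arc is then less than the interior angle at the foot of the ray. But Gauss--Bonnet says that it is the sum of the interior angles at the two ends of the chord, a contradiction. So $N\le1$ near $P_0$.

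We now use the contracting flow of \cite{GKL}, in a one-sided form. Every nonnegative $d$-plane is transverse to $V_d^\perp$, so $\exp(\tau\sigma)$ contracts $Gr^{\ge0}_{d,n}$ uniformly to $V_d$ as $\tau\to\infty$. It fixes the symmetric data, and it is a limit of products of bridges $v_{i+1}\mapsto v_{i+1}+tv_i$. We can therefore choose a product $g$ of bridges, and a neighbourhood of the symmetric data, with two properties. First, for every partial product $h$, the data $(h^{-T}W,h^{-T}Z)$ are positive. Second, for every $P$ in the image of $\Phi$, the point $gP=(g\la,g^{-T}\lt)$ is close to $P_0$.

Let $P=\Phi(A,C)$ lie in a tile. Then $hP$ is the image of $(hA,hC)$ for the transformed data. Bridges preserve nondegeneracy and the brackets at their own corner, so $hP$ is a polygon, as in Proposition~\ref{prop:tile}. If $P$ lay in two tiles, then a generic $P'$ near $P$ would have $N(P')\ge2$. But \eqref{eq:mono}, applied at the corner of each bridge, gives $N(P')\le N(gP')\le1$.
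\end{proof}

\section{The canonical form, cyclic symmetry, and factorization}\label{sec:form}

In this section we prove part (3) of Theorem~\ref{thm:main}. Let $\Omega=\sum_\gamma\Omega_\gamma$, a rational form on the space of all $(\la,\lt)$.

Let $c$ run over a basis of $C$, and $c'$ over a basis of $A^\perp$. Differentiating the incidence relations shows that the components of $c\cdot d\lt$ and $c'\cdot d\la$ are combinations of the $da_i$. There are $2(k+\ell)$ of them, and they are independent. Hence
\begin{equation}\label{eq:shape}
\Omega_\gamma=J_\gamma\prod_{c}(c\cdot d\lt)^2\prod_{c'}(c'\cdot d\la)^2
\end{equation}
for a rational function $J_\gamma$, where the square denotes the wedge product of the two components. Our orientation makes $J_\gamma$ positive on $U_\gamma$.

\begin{proposition}\label{prop:cyclic}
The form $\Omega$ is cyclically invariant. If the tiles are disjoint, its restriction to $Y$ is the canonical form of $\F_{n,k,\ell}(W,Z)$.
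\end{proposition}

\begin{proof}
Choose a Zariski open set $U\subset Y$ on which every $\alpha_\gamma$ is an open embedding. On $U$, the tile of $\gamma$ is the preimage of $T_\gamma^{>0}$, so it is Poincar\'e dual to $\Omega_\gamma$. Thus $\Omega$ is dual to the sum of the oriented tiles. This gives the second statement.

Let $\Omega'$ come from the recursion with shifted labels. For generic data, Theorem~\ref{thm:count} shows that both collections of tiles cover a generic polygon $P\in Y$ exactly $N(P)$ times. After shrinking $U$, the two sums of tiles are the same cycle. So the logarithmic form $\Omega-\Omega'$ is exact on $U$, and hence zero. By continuity it restricts to zero for all data.

Now fix a general point $(\la,\lt)$ of some $Y$, and vary the data, writing $Z=\lt\oplus E$ and $W^\perp=\la\oplus E'$. The restriction of \eqref{eq:shape} at this point is $J_\gamma\det(CE^T)^2\det(A^\perp E'^T)^2$. So the difference of the two sums of tensors
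\[
\sum_\gamma J_\gamma\,\big(\textstyle\bigwedge C\big)^{\otimes2}\otimes\big(\bigwedge A^\perp\big)^{\otimes2}
\]
is orthogonal to $(\bigwedge E)^{\otimes2}\otimes(\bigwedge E')^{\otimes2}$ for an open set of $(E,E')$, and therefore for all of them. It lies in the real span of these tensors, so it vanishes. By \eqref{eq:shape}, $\Omega=\Omega'$.
\end{proof}

Next we recall how cells are related to on-shell functions \cite{ABCGPT}. For a closed or periodic history, let
\[
f_\gamma=\int_{T_\gamma^{>0}}\prod_i\frac{da_i}{a_i}\;\delta\big(C\cdot(\lt|\et)\big)\,\delta\big(A^\perp\cdot(\la|\eta)\big),
\]
where each $\delta$ is a product of bosonic and fermionic delta functions. On $U_\gamma$ the integral localizes at the single point $\alpha_\gamma(P)$. For periodic $\gamma$, the computation behind \eqref{eq:shape} shows that the result is $\Omega_\gamma$; compare \cite[Section 3]{HZ}. For closed $\gamma$ it is $\delta^4(q)\mathsf A_\gamma$ for a rational superfunction $\mathsf A_\gamma$. The two triangles give the three-point amplitudes, and we use this normalization for them.

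The delta functions of a gluing are obtained from those of its factors by integrating over the variables of $*$, since the bosonic and fermionic Jacobians cancel. Modulo rescaling, the integral of $\delta^4(X_I+\la_*\otimes\lt_*)$ over $(\la_*,\lt_*)$ is $\delta(X_I^2)$, up to a constant which we absorb in the state sum. The bridge then contributes $\int\delta(X_I(t)^2)\,dt/t=1/|X_I^2|$. By \eqref{eq:positive}, we may drop the absolute value. So for a history beginning with a split,
\begin{equation}\label{eq:bcfw}
\Omega_\gamma=\frac1{X_I^2}\int d^2\eta_*\,d^2\et_*\;\mathsf A_{\gamma_L}\,\Omega_{\gamma_R}\Big|_{t=t_j},
\end{equation}
where the shear acts on $\eta,\et$ as it does on $\la,\lt$. For closed histories the same formula is the supersymmetric BCFW recursion, so $\sum\mathsf A_\gamma=\mathsf A$.

\begin{lemma}\label{lem:q}
For $n\ge3$, no $\Omega_\gamma$ has a pole along $q^2=0$.
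\end{lemma}

\begin{proof}
This hypersurface is irreducible, so it suffices to find one point on it where $\alpha_\gamma$ is a regular map to $T_\gamma$. If $\gamma$ begins with an escape, then $\alpha_\gamma$ does not depend on $\la_1$, while $q^2$ does.

If $\gamma$ begins with a split, choose $R$ with $q^2=0$ at which $\alpha_{\gamma_R}$ is regular. Glue it to a general $L$, and apply a bridge with $t\ne0$. This does not change $q$, and $\alpha_\gamma$ is regular at the result as long as $\br{0\,*}[1\,*]\neq0$. For $n_R\ge3$ a general such $R$ works, by induction. For $n_R=2$, $q^2$ is the product of the two brackets of $R$, and only one of them has to be nonzero.
\end{proof}

We now complete the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By Proposition~\ref{prop:cyclic}, it remains to check that $\Omega$ satisfies Definition~\ref{def:ff}. Property (F1) follows from \eqref{eq:shape} and the $GL_2\times GL_2$-invariance of $\Omega$.

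The integral in \eqref{eq:bcfw} is invariant under the shear. So are the terms which begin with an escape, since they do not involve $\la_1$ or $\lt_0$. Hence a pole of $\Omega$ which is not invariant under the shear is the divisor of zeros of some $t_j$. Only the splits at $j$ contribute to it, and by \eqref{eq:bcfw} its polar part is the one in (F2).

By cyclic invariance, the same holds for the shear at each of the $n$ corners. Every component of every divisor $X_I^2=0$ in (F2) arises in this way. Any other pole must be invariant under all $n$ shears. These generate $SL_n$, acting on $\la$ and dually on $\lt$. By the first fundamental theorem of invariant theory, for $n\ge3$ the equation of such a pole is a polynomial in the entries of $q$. By $GL_2\times GL_2$-invariance it is $q^2$, which Lemma~\ref{lem:q} excludes.
\end{proof}

In particular, the form factor stays bounded under an adjacent BCFW shift, and its limit at infinity is the sum of the $\Omega_\gamma$ over the histories which begin with an escape. For even $p$, this describes the term at infinity of $\tr\phi^p$ in every helicity sector, as asked in \cite[Section 4.1]{PSTW}.

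\begin{remark}\label{rem:odd}
For odd $p$, positive sequences give $\la_{i+n}\otimes\lt_{i+n}=-\la_i\otimes\lt_i$, which is not the physical periodicity. However, for gauge group $U(N)$ the $U(1)$ scalar couples only to the operator. So the form factors of $\tr\phi^{p-1}$ are obtained from those of $\tr\phi^p$ by summing over the positions of one scalar.
\end{remark}

\section{The stress tensor and the nonnegative flag variety}

In this section we take $p=2$, and we give a description of the geometry which does not mention surfaces. Let $Fl^{\ge0}$ be the set of flags $C\subset A$ with $C\in Gr^{\ge0}_{k,n}$ and $A\in Gr^{\ge0}_{k+2,n}$, and define $Fl^{>0}$ similarly. This space also underlies the one-loop amplituhedron \cite{BHL}. The data $W$ and $Z$ now have dimensions $k$ and $k+2$, so we may ask that they form a flag too. Then $\Phi$ is a map of the kind studied by Barkley--Karp--Xie \cite{BKX}, whose flag amplituhedra use Lusztig's nonnegative flags.

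\begin{theorem}\label{thm:flag}
Let $p=2$, and let $W\subset Z$ be any point of $Fl^{>0}$. Then
\[
\F_{n,k,\ell}(W,Z)=\Phi(Fl^{\ge0})=\overline{\{\text{polygons }P\in Y:(x_i-x_j)^2>0\text{ for all }|i-j|\ge2\}}.
\]
The $\binom{n-2}{k}^2$ tiles are pairwise disjoint, and the canonical form is the form factor of $\tr\phi^2$.
\end{theorem}

The main step is the following lemma.

\begin{lemma}\label{lem:mandelstam}
If $(C\subset A)\in Fl^{>0}$, then $\Phi(A,C)$ is a polygon with $(x_i-x_j)^2>0$ for all $|i-j|\ge2$.
\end{lemma}

\begin{proof}
It is a polygon by the argument of Proposition~\ref{prop:tile}. For $j\ge i+2$, write $x_j-x_i=\sum_{a=1}^nf_a\la_a\otimes\lt_a$. The $f_a$ are nonnegative integers, two consecutive ones are positive, and the cyclic sum $\sum|f_a-f_{a+1}|$ is at most $2$. For $(A,C)=(Z,W)$ we have $\la=\lt$, and this matrix is positive definite. The space $Fl^{>0}$ is connected, since $\exp(\tau\sigma)$ contracts it to a point. So it suffices to show that the matrix is never singular.

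If it is singular, there is a nonzero $v\in\la$ such that the coordinatewise product $fv$ is orthogonal to $\lt$. Thus $fv=c+d$ with $c\in C$ and $d\in Z^\perp$. We use the terminology of the appendix. Every signing of $v$ has $k+1$ sign changes, and is also a signing of $fv\ne0$. By Theorem~\ref{thm:GK}, neither $c$ nor $d$ is zero.

For $u\in\mathbb Z$, consider the nonzero vectors
\[
uv+c\in A,\qquad (u-f)v+c=uv-d\in W^\perp.
\]
By Theorem~\ref{thm:GK}, a signing of the first has at most $k+1$ changes, and a signing of the second has at least $k+1$. For $u=0$ these bounds improve to $k-1$ and $k+3$.

Choose signings $\epsilon_u$ of the first vectors so that each coordinate $a$ changes sign exactly once as $u$ increases, say at $u=h_a$. If $v_a=0$, we make this change artificially at a very large $u$. This does not affect the bounds, as all the sign vectors concerned are then signings of $v$. The vectors $\epsilon'_u(a)=\epsilon_{u-f_a}(a)$ play the same role for the second vectors. Hence
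\[
\sum_u\big(\ch(\epsilon'_u)-\ch(\epsilon_u)\big)\ge4.
\]
On the other hand, the contribution of a pair $(a,a+1)$ to $\ch(\epsilon_u)$ differs from its value at $u=\pm\infty$ for exactly $|h_a-h_{a+1}|$ values of $u$. For $\epsilon'_u$ the same holds with $h_a+f_a$ in place of $h_a$. So the sum is at most $\sum|f_a-f_{a+1}|\le2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Let $M$ be the set of periodic polygons with $(x_i-x_j)^2>0$ for all $|i-j|\ge2$. It is open, since $q^2>0$ controls the inequalities with $|i-j|$ large. For $P\in M$ we have $(u-w)^2\ge0$ for all points $u,w$ of $P$, with equality only on a common edge. So $\xi_\rho(P)$ is an embedded curve, and the region on its left is a filling. Any surface, glued to the region on the right, gives a complete flat surface locally isometric to the plane, and hence the plane itself. So $N=1$ on $M$.

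By Lemma~\ref{lem:mandelstam} we get $\Phi(Fl^{>0})\subset Y\cap M\subset\F_{n,k,\ell}$. The set $Fl^{>0}$ is dense in $Fl^{\ge0}$, as one sees by applying totally positive matrices near the identity. When $p=2$ no history contains an escape, and gluings and bridges preserve the inclusion $C\subset A$. So all cells lie in $Fl^{\ge0}$, and Theorem~\ref{thm:main}(1) gives $\F_{n,k,\ell}\subset\Phi(Fl^{\ge0})$. This proves both equalities.

If two tiles met, their intersection would be open in $Y$, and so it would meet $M$. This contradicts Theorem~\ref{thm:count}. The last statement is Theorem~\ref{thm:main}(3).
\end{proof}

\begin{example}
Let $(n,k,\ell)=(4,1,1)$. Then $\F_{4,1,1}$ is a region in the product of two quadrilaterals. It has four tiles: two split off a quadrilateral, at $j=3$ or $j=-3$, and two split off a white and a black triangle, in either order. Their forms add up to the four-point NMHV form factor of $\tr\phi^2$.
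\end{example}

\section{Appendix. Sign variation and nonnegative planes}

Here we collect the facts about sign variation used above. When discussing a $d$-plane in $\R^n$, we let $\ch(\epsilon)$, for $\epsilon\in\{\pm\}^n$, be the number of sign changes in $(\epsilon_1,\dots,\epsilon_n,(-1)^{d-1}\epsilon_1)$. It has the parity of $d-1$. A \emph{signing} of $v\in\R^n$ is a sign vector which agrees with the signs of the nonzero entries of $v$. We let $\var(v)$ be the minimum of $\ch$ over all signings. With this parity taken into account, the theorem of Gantmacher and Krein reads as follows (see \cite{Karp}).

\begin{theorem}\label{thm:GK}
If $V\in Gr^{\ge0}_{d,n}$, then $\var(v)\le d-1$ for all nonzero $v\in V$. If $V\in Gr^{>0}_{d,n}$, then every signing of a nonzero vector of $V$ has at most $d-1$ changes, and every signing of a nonzero vector of $V^\perp$ has at least $d+1$.
\end{theorem}

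\begin{definition}\label{def:extremal}
Let $A$ be a nonnegative $d$-plane. A sequence $\la\subset A$ is \emph{extremal} if it has rank two and $\var(v)=d-1$ for all nonzero $v\in\la$.
\end{definition}

A positive sequence of winding $d-1$ in $A$ is clearly extremal. There is a converse.

\begin{lemma}\label{lem:extremal}
If $A$ is nondegenerate and $\la\subset A$ is extremal, then up to a reflection $\la$ is positive of winding $d-1$.
\end{lemma}

\begin{proof}
Suppose $\br{i,i+1}=0$. Then some nonzero $v\in\la$ has $v_i=v_{i+1}=0$. By nondegeneracy we can perturb $v$ within $A$ so that these entries get any signs we like. A suitable choice adds two sign changes, contradicting Theorem~\ref{thm:GK}. If $\br{i-1,i}$ and $\br{i,i+1}$ have opposite signs, then some $v\in\la$ has $v_i=0$ and $v_{i-1}v_{i+1}>0$, and we get the same contradiction. So all consecutive brackets have the same sign. The winding is then $\var(v)$.
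\end{proof}

\begin{lemma}\label{lem:ops}
Each of the following operations takes nonnegative planes to a nonnegative plane $A$. Suppose that $\la\subset A$ is extremal.
\begin{enumerate}
\item Let $A$ be obtained from $A'$ by $v_i\mapsto v_i+tv_{i\pm1}$ with $t>0$. Then the preimage of $\la$ in $A'$ is extremal.
\item Let $A$ be the gluing of planes $A_L$ and $A_R$ on which no coordinate vanishes, with $e_*\notin A_L$. Then the induced sequence in each factor of dimension at least two is extremal. At each of the two junctions, $\la_*$ (with its twisting sign) lies in the cone spanned by the two neighbouring vectors of $\la$.
\item Let $A=\R\oplus A'$, with new coordinate $v_1$ and $\dim A'\ge2$. Then the induced sequence in $A'$ is extremal, and $-\la_1$ lies in the cone spanned by $\la_0$ and $\la_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), nonnegative multiples of minors are added to minors. In (3), the nonzero minors are those of $A'$. In (2), choose matrices in which the column $*$ is the last unit vector for $A_L$ and the first unit vector for $A_R$. Concatenating the two corresponding rows gives a matrix for $A$, and each of its nonzero maximal minors is a product of a minor of $A_L$ and a minor of $A_R$. In particular $d=d_L+d_R-1$. The same matrix shows that a gluing is nonnegative whenever $*$ does not vanish on $A_L$, which covers the planes $C$ of Section~\ref{sec:cells}.

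Now let $0\ne v\in\la$. Part (1) holds because the operation does not increase $\var$.

In (2), $v$ extends uniquely to $v_L\in A_L$ and $v_R\in A_R$. Two signings of these which agree at $*$ give a signing of $v$, and
\[
\ch(v)\le\ch(v_L)+\ch(v_R).
\]
Equality holds if and only if, at each junction, the sign at $*$ agrees with that of at least one neighbour. Take a minimal signing of $v_L$. Sign $v_R$ by a small perturbation within $A_R$ which has the same sign at $*$. We obtain $d-1\le\var(v_L)+d_R-1$, so $\var(v_L)=d_L-1$. The same holds for $v_R$.

If $v_R=0$, then $v$ lies in the nonnegative $(d_L-1)$-plane $A_L\cap\{v_*=0\}$, extended by zeros. So $\var(v)\le d_L-1$, which forces $d_R=1$. Likewise $v_L=0$ forces $d_L=1$. This proves extremality. The statement about cones follows from the case of equality, applied to all $v$ whose extensions have no zero entry.

In (3), let $v'$ be the image of $v$ in $A'$. We have $\ch(v)\le\ch(v')+1$, with equality if and only if $v_0,v_1,v_2$ do not all have the same sign. Also $v'\ne0$, since otherwise $\var(v)\le1<d-1$. Both statements follow as before.
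\end{proof}

\end{document}
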